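# Support Recovery with Probabilistic Models: A Short Proof of the Information-Density Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Support recovery asks which $k$ of $p$ variables were responsible for a sequence of observations. For general probabilistic models with random non-zero coefficients, Scarlett and Cevher bounded the optimal error probability from above and below by tail probabilities of an information density. We give a one-step proof of each bound. For achievability, we compare the likelihood of each wrong support directly with the true conditional density of the observations. This removes the intermediate information density of the original proof, along with the steps needed to eliminate it, and gives a stronger bound. For the converse, we draw the coefficients before their positions, which removes the need for symmetrization. Both proofs extend to partial recovery. As illustrations, we derive known thresholds for the linear model and for noiseless group testing.

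## I. Introduction

In many inference problems, each observation $Y$ depends on a measurement vector $X\in\mathbb R^p$ only through a small unknown set $S$ of coordinates and a vector $\beta_S$ of unknown coefficients:
$$
Y\sim P_{Y|X_S\beta_S}(\,\cdot\mid X_S,\beta_S). \tag{1}
$$
The task is to find $S$, exactly or approximately, from $n$ such observations. Standard examples are the *linear model* $Y=\langle X_S,\beta_S\rangle+Z$, the *1-bit model*, which keeps only the sign of this quantity, and *group testing*, in which $Y$ is the possibly noisy Boolean OR of the entries of $X_S$.

The main result of Scarlett and Cevher [1] is a pair of non-asymptotic bounds for (1), namely Theorems 1 and 2 of that paper. Its thresholds for specific models all rest on these bounds and their partial recovery versions. Our purpose is to prove them, in full generality, by a simpler argument.

### A. Previous Work and Contributions

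The achievability proof in [1] adapts threshold decoding [2] and the analysis of mixed channels [3, Sec. 3.3]. Since its decoder does not know $\beta_S$, it thresholds an information density in which $\beta_S$ has been averaged out. A second stage converts the denominator, and then the numerator, of this density into their versions conditioned on $\beta_S$. The converse combines the method of Verdú and Han [4] with a genie that reveals a part of the support depending on $\beta_S$.

Truong and Scarlett [5] quote these bounds and apply them to phase retrieval. Threshold decoding is also used for group testing in [6, Ch. 4] and [7], where there are no random coefficients and the second stage is not needed. Aksoylar, Atia and Saligrama [8] study the same maximum-likelihood (ML) decoder as we do. They use error exponents, and obtain conditions involving a worst-case mutual information under regularity assumptions. For random coefficients, we know of no proof of the bounds of [1] other than the original.

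**Contributions:**

1. We prove the achievability bound with one change of measure and one union bound. The factor $\big(\frac k\delta\binom k\ell\big)^2$ in [1] improves to $\frac k\delta\binom k\ell$, and the remainder $2\delta$ improves to $\delta$.
2. We prove the converse directly for an arbitrary coefficient-dependent partition of the support, with no reduction to symmetric partition rules.
3. The achievability proof applies unchanged to decoders that do not know the distribution of $\beta_S$.

**Borrowed ideas:** Our only tool, inequality (5) below, is classical [2], [4], [9]. The special case used for achievability is known in data compression as the no-hypercompression inequality [10]. Decoding with a mixture likelihood is standard for compound and mixed channels [3], [11]. The coefficient-dependent genie is due to [1], and the representation of the support as an ordered tuple is the signal model of Jin, Kim and Rao [12]. The reduction of partial recovery to estimates of the correct size appears in [13].

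### B. Structure of the Paper

Section II describes the model, Section III states the bounds, and Section IV gives two applications. The main proofs are in Section V, which does not depend on Section IV. Section VI concludes.

### C. Notation

We write $[p]=\{1,\dots,p\}$. Bold symbols collect $n$ measurements, and $\mathbf X_u$ consists of the columns of $\mathbf X$ indexed by $u$. Logarithms are natural unless a base is shown, $\log 0=-\infty$, and $H_2$ is the binary entropy function. All sets and maps are measurable.

## II. Problem Setup

### A. Model and Assumptions

The assumptions are those of [1].

* **[A1]** The support $S$ is uniform over the $k$-subsets of $[p]$. The matrix $\mathbf X\in\mathbb R^{n\times p}$ has i.i.d. entries with law $P_X$ and is independent of $(S,\beta_S)$.
* **[A2]** Given $S$, the vector $\beta_S\in\mathbb R^k$ has a permutation-invariant law $P_{\beta_S}$ that does not depend on $S$.
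* **[A3]** Given $(S,\beta_S,\mathbf X)$, the entries of $\mathbf Y$ are drawn independently from (1), one for each row of $\mathbf X$. The law (1) is the same for every $S$, and is unchanged if $X_S$ and $\beta_S$ are permuted together.
* **[A4]** The decoder knows the model and maps $(\mathbf X,\mathbf Y)$ to a set $\hat S\subseteq[p]$.

We regard (1) as a density with respect to a $\sigma$-finite measure. This covers discrete, continuous and mixed observations (see also Remark 2). The error probabilities for exact and partial recovery are
$$
P_{\rm e}=\mathbb P[\hat S\ne S],\qquad
P_{\rm e}(d)=\mathbb P\big[\,|S\setminus\hat S|>d\ \text{ or }\ |\hat S\setminus S|>d\,\big].
$$
We fix $s=[k]$. The variables $(\beta_s,\mathbf X,\mathbf Y)$ in the bounds below have their conditional law given $S=s$.

### B. Information-Theoretic Definitions

Let $W(\mathbf y|\mathbf x_s,b)$ be the $n$-fold product of (1). For $u\subseteq s$, let
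$$
W_u(\mathbf y|\mathbf x_u,b)=\mathbb E\big[W(\mathbf y|\mathbf X_s,b)\,\big|\,\mathbf X_u=\mathbf x_u\big] \tag{2}
$$
be the density of $\mathbf Y$ given $\mathbf X_u=\mathbf x_u$ and $\beta_s=b$.

A *partition* is a pair $(s_{\rm dif},s_{\rm eq})$ with $\emptyset\ne s_{\rm dif}\subseteq s$ and $s_{\rm eq}=s\setminus s_{\rm dif}$. Its information density is
$$
\imath^n(s_{\rm dif})=\log\frac{W(\mathbf Y|\mathbf X_s,\beta_s)}{W_{s_{\rm eq}}(\mathbf Y|\mathbf X_{s_{\rm eq}},\beta_s)}, \tag{3}
$$
which is written $\imath^n(\mathbf X_{s_{\rm dif}};\mathbf Y|\mathbf X_{s_{\rm eq}},\beta_s)$ in [1]. The numerator and denominator are almost surely positive and finite. Given $\beta_s=b$, (3) is a sum of $n$ i.i.d. terms with mean
$$
I_{s_{\rm dif}}(b)=I(X_{s_{\rm dif}};Y\mid X_{s_{\rm eq}},\beta_s=b).
$$

The cost of not knowing the coefficients is expressed through $\overline W(\mathbf y|\mathbf x_s)=\mathbb E[W(\mathbf y|\mathbf x_s,\beta_s)]$ and
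$$
P_0(\gamma)=\mathbb P\bigg[\log\frac{W(\mathbf Y|\mathbf X_s,\beta_s)}{\overline W(\mathbf Y|\mathbf X_s)}>\gamma\bigg]. \tag{4}
$$
By [A2] and [A3], $\overline W$ does not depend on the order of the columns. The *ML decoder* returns a $k$-set $\bar s$ that maximizes $L(\bar s)=\overline W(\mathbf Y|\mathbf X_{\bar s})$.

Finally, suppose that probability measures $P,Q$ have densities $f,g$ with respect to a common measure. For every event $A$ and every $c>0$, we have the *change of measure inequality*
$$
P\big[A\cap\{f\le cg\}\big]=\int_{A\cap\{f\le cg\}}f\ \le\ c\,Q[A]. \tag{5}
$$

## III. General Achievability and Converse Bounds

### A. Initial Non-Asymptotic Bounds

For $\delta>0$ and $1\le\ell\le k$, define
$$
N_\ell=\binom k\ell\binom{p-k}\ell,\qquad
\tau_\ell=\log\frac{kN_\ell}{\delta},\qquad
M_\ell=\binom{p-k+\ell}\ell. \tag{6}
$$
Here $N_\ell$ counts the $k$-sets that miss exactly $\ell$ elements of $s$, and $M_\ell$ counts the $k$-sets that contain $k-\ell$ given indices.

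**Theorem 1 (Achievability).** *For all $\delta>0$ and $\gamma\in\mathbb R$, the ML decoder satisfies*
$$
P_{\rm e}\le\mathbb P\bigg[\bigcup_{s_{\rm dif}\ne\emptyset}\big\{\imath^n(s_{\rm dif})\le\tau_{|s_{\rm dif}|}+\gamma\big\}\bigg]+P_0(\gamma)+\delta. \tag{7}
$$

The proof is in Section V-A.

Theorem 1 of [1] asserts that some decoder satisfies (7) with the last term replaced by $2\delta$ and with $\tau_\ell$ replaced by
$$
\log\binom{p-k}\ell+\log\bigg(\frac{k^2}{\delta^2}\binom k\ell^2\bigg)=\tau_\ell+\log\bigg(\frac k\delta\binom k\ell\bigg). \tag{8}
$$
For $\delta\le1$ this is at least $\tau_\ell$, and for $\delta>1$ the assertion is trivial. Hence (7) implies that theorem for all values of its parameters.

**Remark 1.** The proof uses only two properties of $\overline W$: it is a probability density in $\mathbf y$, and it does not depend on the order of the columns. Any function with these properties may replace it, in both the decoder and (4). The proof also allows $\gamma$ to depend on $\beta_s$.

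**Theorem 2 (Converse).** *Fix $\delta>0$, and assign to each $b\in\mathbb R^k$ an arbitrary partition $(s_{\rm dif}(b),s_{\rm eq}(b))$. Every decoder satisfies*
$$
P_{\rm e}\ge\mathbb P\Big[\imath^n\big(s_{\rm dif}(\beta_s)\big)\le\log M_{|s_{\rm dif}(\beta_s)|}+\log\delta\Big]-\delta. \tag{9}
$$

This is exactly Theorem 2 of [1]. The proof is in Section V-B.

### B. Techniques for Applying Theorems 1 and 2

Conditions on $n$ follow once $\imath^n$ is known to concentrate given $\beta_s$. The next two statements correspond to Theorems 3 and 4 of [1]. In both, $\delta,\epsilon>0$ and $\ell=|s_{\rm dif}|$.

**Theorem 3.** *Let $\gamma\in\mathbb R$ and $\psi_1,\dots,\psi_k\ge0$. Suppose that for every $b$ in a set $\mathcal B$, every partition satisfies*
$$
n(1-\epsilon)I_{s_{\rm dif}}(b)\ge\tau_\ell+\gamma,\qquad
\mathbb P\big[\imath^n(s_{\rm dif})\le n(1-\epsilon)I_{s_{\rm dif}}(b)\,\big|\,\beta_s=b\big]\le\psi_\ell.
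$$
*Then the ML decoder has $P_{\rm e}\le\mathbb P[\beta_s\notin\mathcal B]+\sum_{\ell}\binom k\ell\psi_\ell+P_0(\gamma)+\delta$.*

*Proof.* Given $\beta_s=b\in\mathcal B$, each event in the union in (7) has probability at most $\psi_\ell$. Sum over the partitions. ∎

**Theorem 4.** *Let $\psi'\ge0$. Suppose that for every $b$ in a set $\mathcal B'$, at least one partition satisfies*
$$
n(1+\epsilon)I_{s_{\rm dif}}(b)\le\log M_\ell+\log\delta,\qquad
\mathbb P\big[\imath^n(s_{\rm dif})>n(1+\epsilon)I_{s_{\rm dif}}(b)\,\big|\,\beta_s=b\big]\le\psi'.
$$
*Then every decoder has $P_{\rm e}\ge\mathbb P[\beta_s\in\mathcal B'](1-\psi')-\delta$.*

*Proof.* Assign such a partition to each $b\in\mathcal B'$. The event in (9) then has conditional probability at least $1-\psi'$ given $\beta_s=b$. ∎

### C. Extensions to Partial Recovery

**Theorem 5.** *Let $0\le d<k$ and $V_\ell=\sum_{j=0}^d\binom{p-k}j\binom\ell j$. Theorems 1–4 hold with $P_{\rm e}(d)$ in place of $P_{\rm e}$ when all partitions and sums are restricted to $\ell>d$ and $M_\ell$ is replaced by $M_\ell/V_\ell$.*

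The proof is in Section V-C. This covers Theorems 5 and 6 of [1]. The conditions on $n$ displayed for Theorems 4 and 6 in the arXiv text of [1] contain misprints, such as $-\log\delta$ for $+\log\delta$. We have stated the forms that follow from its Theorem 2 and the accompanying proof.

### D. Comparison to the Original Proofs

A threshold decoder has to compute the denominator of its test statistic, so that denominator cannot involve $\beta_s$. This is why [1] introduces the averaged densities $P_{\mathbf Y|\mathbf X_{s_{\rm eq}}}$. Removing them again takes a second family of thresholds, a second change of measure and a further union bound over partitions. These steps cause the extra term in (8).

The ML decoder computes no denominator. We only need a number that separates $L(s)$ from $L(\bar s)$, and this number may depend on $\beta_s$ because it appears only in the analysis. We take a multiple of the denominator in (3), so the averaged densities $P_{\mathbf Y|\mathbf X_{s_{\rm eq}}}$ never arise. Random coefficients then require no more work than deterministic ones, for which the first stage of [1] already suffices.

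In the converse, the principle is the same as in [1], and the saving lies in the construction. That proof first reduces to partition rules that respect permutations. It then splits the coefficient vector, shuffles the two parts separately, places them on two random sets, and sums over decoding regions. With an ordered support, conditioning on the coefficients fixes the partition and leaves the positions uniform, so (5) applies at once.

## IV. Applications to Specific Models

Since the bounds above imply those of [1], they can be substituted in all of its applications. We work out two examples. Neither threshold is new.

### A. Linear Model

Fix $k$, $\sigma>0$ and a vector $b\in\mathbb R^k$ with non-zero entries. Let $\beta_s$ be a uniformly random permutation of $b$, let $P_X=N(0,1)$, and let $Z\sim N(0,\sigma^2)$. Then $I_{s_{\rm dif}}(b)=\frac12\log\big(1+\sigma^{-2}\sum_{i\in s_{\rm dif}}b_i^2\big)$. Define
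$$
n^*=\max_{s_{\rm dif}\ne\emptyset}\frac{|s_{\rm dif}|\log p}{I_{s_{\rm dif}}(b)}.
$$
This threshold is due to [12], and its strong converse to [1]. The decoder of [1] needs to know $b$, while that of [12] does not. Remark 1 recovers the latter property from the general bound.

**Corollary 1.** *Fix $\eta\in(0,1)$ and let $p\to\infty$. If $n\ge(1+\eta)n^*$, a decoder that does not depend on $b$ has $P_{\rm e}\to0$. If $n\le(1-\eta)n^*$, every decoder has $P_{\rm e}\to1$.*

*Proof.* Replace $\overline W(\cdot|\mathbf x_s)$ by the density $q(\cdot|\mathbf x_s)$ of $N(\mathbf 0,\sigma^2\mathbf I+\mathbf x_s\mathbf x_s^T)$. Completing the square gives
$$
\mathbf y^T(\sigma^2\mathbf I+\mathbf x_s\mathbf x_s^T)^{-1}\mathbf y=\min_v\big\{\sigma^{-2}\|\mathbf y-\mathbf x_sv\|^2+\|v\|^2\big\}.
$$
Taking $v=\beta_s$, we obtain
$$
\log\frac{W(\mathbf Y|\mathbf X_s,\beta_s)}{q(\mathbf Y|\mathbf X_s)}
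\le\frac12\log\det\Big(\mathbf I+\frac{\mathbf X_s^T\mathbf X_s}{\sigma^2}\Big)+\frac{\|b\|^2}2
\le\frac k2\log\Big(1+\frac{\|\mathbf X_s\|_F^2}{\sigma^2}\Big)+\frac{\|b\|^2}2.
$$
Since $\mathbb E\|\mathbf X_s\|_F^2=nk$, Markov's inequality gives $P_0(\sqrt n)\to0$.

Set $\gamma=\sqrt n$ and $\delta=1/\log p$. Both $\tau_\ell$ and $\log(\delta M_\ell)$ are then $(1+o(1))\ell\log p$. For the converse we may assume $n=\lfloor(1-\eta)n^*\rfloor$, because a decoder can discard measurements. Thus $n\to\infty$ in both cases. There are finitely many permutations and partitions, so the law of large numbers allows $\psi_\ell,\psi'\to0$ for any fixed $\epsilon$. Theorems 3 and 4, with $\epsilon$ small enough in terms of $\eta$, give the two claims. ∎

### B. Group Testing

Let $Y=\bigvee_{i\in S}X_i$ and $P_X=\mathrm{Bernoulli}(\nu/k)$, where $\nu>0$ is fixed and $k=\Theta(p^\theta)$ with $\theta\in(0,1)$.

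**Corollary 2.** *Fix $\eta\in(0,1)$ and let $p\to\infty$. The ML decoder has $P_{\rm e}\to0$ if*
$$
n\ge(1+\eta)\max\bigg\{\frac{k\log k}{\nu e^{-\nu}},\ \frac{k\log(p/k)}{H_2(e^{-\nu})}\bigg\}.
$$
*Every decoder has $P_{\rm e}\to1$ if $n\le(1-\eta)k\log_2(p/k)$.*

Optimizing over $\nu$ gives the noiseless group testing result of [1]. With $\nu=\log2$, the two conditions match for $\theta\le1/3$. The split at $\ell=k/\log k$ in the proof is taken from [1].

*Proof.* The coefficients are deterministic, so $P_0(0)=0$. Put $\delta=1/k$, $r=1-\nu/k$ and $a=1+\eta/2$, and let $p$ be large.

Let $T_0$ count the tests that contain no item of $s$. Let $T_{s_{\rm dif}}$ count the tests that meet $s_{\rm dif}$ and avoid $s_{\rm eq}$. Both counts are binomial, and
$$
\imath^n(s_{\rm dif})=T_0\log\frac1{r^\ell}+T_{s_{\rm dif}}\log\frac1{1-r^\ell}. \tag{10}
$$
Their means satisfy $\mathbb ET_0=nr^k$ and
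$$
\mathbb ET_{s_{\rm dif}}=nr^k(r^{-\ell}-1)\ge nr^k\ell\nu/k\ge a\ell\log k.
$$

The mean of (10) is $nI_\ell$, where
$$
I_\ell=r^{k-\ell}H_2(r^\ell)=\ell\,r^k\log(1/r)\,h(r^\ell),\qquad h(u)=\frac{H_2(u)}{u\log(1/u)}.
$$
We have $h(u)=1+\phi(u)/\phi(1-u)$ with $\phi(u)=\sum_{j\ge0}u^j/(j+1)$. Hence $h$ is increasing and tends to infinity as $u\to1$. Since $I_k\to H_2(e^{-\nu})$,
$$
nI_\ell\ge a\ell\log\frac pk\cdot\frac{h(r^\ell)}{h(r^k)}. \tag{11}
$$

For a binomial variable $T$ and $c\in(0,1)$, the Chernoff bound states that $\mathbb P[T\le c\,\mathbb ET]\le e^{-\kappa(c)\mathbb ET}$, where $\kappa(c)=1-c+c\log c>0$. Choose constants $0<c_1<c_2<1$ with $a\kappa(c_1)>1$ and $ac_2>1$. We compare $\tau_\ell$ with $nI_\ell$ in two ranges.

* If $\ell\le k/\log k$, the last ratio in (11) tends to infinity uniformly, while $\tau_\ell\le4\ell\log p$. Hence $\tau_\ell\le c_1nI_\ell$.
* If $\ell>k/\log k$, the inequality $\binom m\ell\le(em/\ell)^\ell$ gives $\binom k\ell\le(e\log k)^\ell$ and $\tau_\ell\le(1+o(1))\ell\log(p/k)$, uniformly. The last ratio in (11) is at least one, so $\tau_\ell\le c_2nI_\ell$.

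By (10), the event $\imath^n(s_{\rm dif})\le\tau_\ell$ therefore forces either $T_0\le c_2\mathbb ET_0$ or $T_{s_{\rm dif}}\le c_i\mathbb ET_{s_{\rm dif}}$, where $i=1$ in the first range and $i=2$ in the second. Theorem 1 gives
$$
P_{\rm e}\le e^{-\kappa(c_2)nr^k}+\sum_{\ell\ge1}\big(k^{1-a\kappa(c_1)}\big)^\ell+\sum_{\ell\ge1}\big(e\,k^{-\kappa(c_2)}\log k\big)^\ell+\frac1k\ \longrightarrow\ 0.
$$

For the converse, take $s_{\rm dif}=s$. Then $e^{\imath^n(s)}=1/P_{\mathbf Y}(\mathbf Y)$ has mean at most $2^n$. Theorem 2 and Markov's inequality give $P_{\rm e}\ge1-1/k-k2^n/\binom pk$. This tends to one because $\binom pk\ge(p/k)^k$. ∎

## V. Proofs of General Bounds

### A. Proof of Theorem 1

An error requires $L(\bar s)\ge L(S)$ for some $k$-set $\bar s\ne S$. By symmetry, this event has the same probability for every value of $S$, so we condition on $S=s$.

Fix $\bar s\ne s$, and put $s_{\rm eq}=s\cap\bar s$ and $\ell=|s\setminus\bar s|$. The columns outside $s$ are independent of $(\beta_s,\mathbf X_s,\mathbf Y)$. Therefore, given $(\beta_s,\mathbf X_{\bar s})$, the vector $\mathbf Y$ has density $f=W_{s_{\rm eq}}(\cdot|\mathbf X_{s_{\rm eq}},\beta_s)$. Under the same conditioning, $g=\overline W(\cdot|\mathbf X_{\bar s})$ is a fixed probability density. Applying (5) with $A$ the whole space, and then averaging, gives
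$$
\mathbb P\Big[L(\bar s)\ge e^{\tau_\ell}\,W_{s_{\rm eq}}(\mathbf Y|\mathbf X_{s_{\rm eq}},\beta_s)\Big]\le e^{-\tau_\ell}=\frac\delta{kN_\ell}. \tag{12}
$$
There are $N_\ell$ sets $\bar s$ for each $\ell\in[k]$, so the union of the events in (12) has probability at most $\delta$.

Suppose that none of these events occurs, and that the event in (4) and the union in (7) do not occur either. Then for every $\bar s\ne s$,
$$
L(s)\ \ge\ e^{-\gamma}\,W(\mathbf Y|\mathbf X_s,\beta_s)\ >\ e^{\tau_\ell}\,W_{s_{\rm eq}}(\mathbf Y|\mathbf X_{s_{\rm eq}},\beta_s)\ >\ L(\bar s). \tag{13}
$$
The three inequalities are the negations of the events in (4), (7) and (12), in that order. Thus the decoder returns $s$, which proves (7). ∎

### B. Proof of Theorem 2

Draw $B\sim P_{\beta_S}$ and, independently, a uniformly random ordered tuple $J=(J_1,\dots,J_k)$ of distinct indices in $[p]$. Set $S=\{J_1,\dots,J_k\}$ and $\beta_{J_i}=B_i$. By [A2], the pair $(S,\beta_S)$ has the required law. By [A3], $\mathbf Y$ has conditional density $W(\cdot|\mathbf X_J,B)$, where the columns are listed in the order of $J$. Hence $(B,\mathbf X_J,\mathbf Y)$ has the law of $(\beta_s,\mathbf X_s,\mathbf Y)$, and we may evaluate (3) on this triple.

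Condition on $B=b$. This fixes the partition and $\ell=|s_{\rm dif}(b)|$, and leaves $J$ uniform. Write $J_{\rm eq}=(J_i)_{i\in s_{\rm eq}}$. Let $P$ be the conditional law of $(J,\mathbf X,\mathbf Y)$. Let $Q$ be the law obtained by drawing $\mathbf Y$ from $W_{s_{\rm eq}}(\cdot|\mathbf X_{J_{\rm eq}},b)$ instead. The ratio of the densities of $P$ and $Q$ is $e^{\imath^n(s_{\rm dif})}$.

Under $Q$, the pair $(\mathbf X,\mathbf Y)$ depends on $J$ only through $J_{\rm eq}$. Given $(J_{\rm eq},\mathbf X,\mathbf Y)$, the estimate $\hat S$ is fixed, while $S$ is uniform over the $M_\ell$ sets containing the entries of $J_{\rm eq}$. So $Q[\hat S=S]\le1/M_\ell$, and (5) gives
$$
P\big[\hat S=S,\ \imath^n(s_{\rm dif})\le\log(\delta M_\ell)\big]\le\delta M_\ell\,Q[\hat S=S]\le\delta. \tag{14}
$$
It follows that $P[\hat S\ne S]\ge P[\imath^n(s_{\rm dif})\le\log(\delta M_\ell)]-\delta$. Averaging over $b$ proves (9). ∎

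### C. Extensions to Partial Recovery

We now prove Theorem 5. For achievability, use (12) and (13) only for sets with $|s\setminus\bar s|>d$. By (13), none of these sets maximizes $L$, so $|s\setminus\hat S|=|\hat S\setminus s|\le d$.

For the converse, it suffices to show that partial recovery succeeds under $Q$ with probability at most $V_\ell/M_\ell$. Then (14) holds for this success event with $M_\ell/V_\ell$ in place of $M_\ell$.

Condition on $(J_{\rm eq},\mathbf X,\mathbf Y)$, and let $R$ be the set of the $p-k+\ell$ indices not in $J_{\rm eq}$. Under $Q$, the set $T=S\cap R$ is a uniform $\ell$-subset of $R$, and $U=\hat S\cap R$ is fixed. Success implies
$$
|T\setminus U|\le d\qquad\text{and}\qquad|U\setminus T|\le d.
$$
Enlarge or shrink $U$ to a fixed $\ell$-subset $U'$ of $R$. Enlarging preserves the first inequality, and shrinking preserves the second. Since $|T\setminus U'|=|U'\setminus T|$, success implies $|T\setminus U'|\le d$ in either case. Exactly $V_\ell$ of the $M_\ell$ possible sets $T$ have this property.

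The partial recovery versions of Theorems 3 and 4 follow by the proofs in Section III-B. ∎

**Remark 2.** A single dominating measure is not essential. Suppose that the ratios in (3) and (4) exist only as Radon–Nikodym derivatives. For each $(\mathbf x,b)$, take densities with respect to the sum of the finitely many output laws involved. The ratio of two such densities is independent of the dominating measure, almost everywhere under the law in its denominator. Since $W$ is absolutely continuous with respect to $W_{s_{\rm eq}}$ in this setting, (12)–(14) are unchanged.

## VI. Conclusion

Each of the two general bounds of Scarlett and Cevher follows from one application of (5), and both applications use the density $W_{s_{\rm eq}}$. For achievability, it is the true density of the observations given the coefficients and the columns of a wrong candidate. For the converse, it defines a model in which the observations say nothing about the unrevealed part of the support. Estimating the tails of the information density is still a separate task for each observation model.
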